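# Logarithmic divergence of piezoresistivity in three-dimensional tunneling-percolation networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The piezoresistive factor $\Gamma$ of some conductor-insulator composites appears to diverge logarithmically at the percolation threshold. The usual explanation differentiates a conjectured formula for the nonuniversal transport exponent. Here we prove the divergence for the tunneling-percolation network on the cubic lattice, with no scaling assumption. To leading order $\Gamma\ge(\beta-K)\ln[1/(p-p_c)]$, where $\beta$ is twice the mean tunneling distance in units of the localization length and $K$ depends only on the dimension. An exact sum rule bounds $\Gamma$ from above. If the ordinary transport exponent is finite, it limits the amplitude of the logarithm to $\beta$, and it excludes the logarithmic law for distance distributions that decay faster than exponentially.

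---

When a fraction $p$ of the bonds of a lattice conducts, the resistivity just above the percolation threshold $p_c$ is expected to follow

$$\rho\simeq\rho_0\,\delta^{-t},\qquad \delta=p-p_c. \tag{1}$$

For junctions of comparable resistance, $t$ has the universal value $t_0\simeq2.0$ in three dimensions [1]. Larger values are common in composites that conduct by tunneling. Balberg [2] traced them to an exponential distribution of tunneling distances, which produces a power-law distribution of conductances [3]. If $a$ is the mean distance and $\xi$ the localization length, the relevant parameter is $\beta=2a/\xi$, often written $1/(1-\alpha)$. The predicted exponent is

$$t=\max(t_0,\ \nu+\beta),\qquad \nu\simeq0.88. \tag{2}$$

Vionnet *et al.* [4] tested this picture by straining RuO$_2$-glass films. A strain $\varepsilon$ rescales $a$, so formal differentiation of Eq. (1) gives

$$\Gamma\equiv\frac{d\ln\rho}{d\varepsilon}\simeq\Gamma_0+\Gamma_1\Lambda,\qquad \Lambda=\ln\frac1\delta, \tag{3}$$

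with $\Gamma_1=\beta$ on the nonuniversal branch of Eq. (2). Their nonuniversal samples fit the form (3), with $\Gamma_0<0$.

The theory behind this law is incomplete. Equation (2) rests on links-and-blobs arguments, field theory and simulations [5], and Eq. (3) on effective-medium and numerical calculations [6,7]. Recent rigorous results on transport exponents in two and in high dimensions concern equal resistors [8]. Even a proof of Eq. (2) would not give Eq. (3), because the strain derivative is taken before the limit $\delta\to0$. To our knowledge, $\Gamma$ has not been shown to diverge on a three-dimensional lattice.

Here we prove that it does, in every dimension $d\ge2$, once $\beta$ exceeds a constant $K$. We avoid the exponent $t$ altogether and ask instead which junctions dissipate the power. As in critical path analysis [9], the answer comes from cutting the network into finite clusters of good junctions. The new step is a bound, uniform in the sample size, showing that exceptionally large clusters cannot capture the dissipation.

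We work on the torus $(\mathbb Z/L\mathbb Z)^d$. Each bond $e$ is independently open with probability $p$. An open bond with tunneling distance $\ell_e$ has conductance $g_e=e^{-X_e}$, where $X_e=2\ell_e/\xi$. Closed bonds have $g_e=0$. The $X_e$ are independent, with finite mean, density $f>0$ on $(0,\infty)$ and distribution function $F$. Define $\psi$ by $1-F(\psi(u))=u$. Balberg's model is

$$f(x)=\beta^{-1}e^{-x/\beta},\qquad \psi(u)=\beta\ln(1/u). \tag{4}$$

In a unit mean field along the first axis, the voltage across the bond from $y$ to $y+\hat\jmath$ is $v_e=\phi_{y+\hat\jmath}-\phi_y+\mathbf 1_{j=1}$. The periodic potential $\phi$ minimizes the power $W=\sum_eg_ev_e^2$, so $W\le L^d$. The conductivity is $\sigma_L=1/\rho=L^{-d}\,\mathbb EW$. We write $i_e=g_ev_e$ and $P_e=g_ev_e^2$ for the current and the power in a bond.

An isotropic strain replaces each $X_e$ by $(1+\varepsilon)X_e$; we omit the constant contribution from the change of sample shape. Since $W$ is a minimum, $\partial W/\partial X_e=-P_e$ (Cohn's theorem [10]). Therefore

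$$\Gamma_L=\langle X\rangle,\qquad \langle h(X)\rangle\equiv\frac{\mathbb E\sum_eP_e\,h(X_e)}{\mathbb EW}. \tag{5}$$

Bulk statements are understood with $L\to\infty$ first, using $\liminf$ in lower bounds and $\limsup$ in upper bounds.

We use two results on ordinary bond percolation on $\mathbb Z^d$. The first is that, for some finite $\Delta>1$, the cluster $\mathcal C$ of a site satisfies

$$\mathbb P_q(|\mathcal C|>n)\le C\exp[-c\,(p_c-q)^\Delta n]\qquad(q<p_c,\ n\ge1). \tag{6}$$

Hutchcroft [11, Theorem 1.1] showed that Eq. (6) follows from the critical bound $\mathbb P_{p_c}(|\mathcal C|\ge n)\le Cn^{-1/\Delta}$. Such a bound is classical for $d=2$ [12], and it has recently been proved for every $d\ge3$ by Feng [13, Corollary 1]. The second result [14] is that every cube $B$ centered at the origin satisfies

$$p_c\sum_{\text{bonds }yz:\ y\in B,\ z\notin B}\mathbb P_{p_c}(0\leftrightarrow y\text{ in }B)\ge1. \tag{7}$$

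Throughout, $c$ and $C$ are positive constants depending only on $d$ and on the constants in Eq. (6). We set

$$K=2\Delta-1,\qquad X_c=\psi(\delta/p),\qquad X_*=\psi(2\delta/p),\qquad M=\Lambda+X_c .$$

**Theorem 1.** *There is $\delta_0>0$ such that, for every density $f$ as above, every $0<\delta<\delta_0$ and every $L\ge8\delta^{-\Delta}M^3$,*

$$\Gamma_L\ge X_*-K\Lambda-6\ln M-C. \tag{8}$$

*In particular, for the distribution (4),*

$$\Gamma\ge(\beta-K)\ln\frac1{p-p_c}-6\ln\Lambda-O(1), \tag{9}$$

*where the $O(1)$ term is uniform for bounded $\beta$.*

**Theorem 2.** *For every $L\geq3$ and $0<p<1$,*

$$\Big\langle\frac{F(X)}{f(X)}\Big\rangle=p\,\frac{\partial\ln\sigma_L}{\partial p}. \tag{10}$$

*For the distribution (4), this implies*

$$\Gamma_L\le\beta\ln\Big(1+\frac p\beta\,\frac{\partial\ln\sigma_L}{\partial p}\Big). \tag{11}$$

To turn Eq. (11) into a rate, we need only that the ordinary transport exponent be finite:

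**(A)** For some $T<\infty$, the network with $g_e=1$ on all open bonds has bulk conductivity at least $\delta^T$ for small $\delta$.

**Corollary.** *Assume (A) and the distribution (4). The average $\bar\Gamma$ of $\Gamma_L$ over $p_c+\delta\le p\le p_c+2\delta$ satisfies, in the bulk,*

$$\beta-K-o(1)\le\frac{\bar\Gamma}{\Lambda}\le\beta+o(1)\qquad(\delta\to0). \tag{12}$$

The amplitude $\beta$ proposed in Ref. [4] is thus correct up to an additive error that does not grow with $\beta$. Assumption (A) is not used in either theorem.

Let us now prove Theorem 1. Give the bonds independent labels $U_e$, uniform on $[0,1]$. A bond is open if $U_e<p$, and then $X_e=\psi(1-U_e/p)$. This reproduces the model. The bonds with $U_e\le p_c$ form a critical percolation and have $g_e\ge e^{-X_c}$. We call a bond *strong* if $U_e\le p_c-\delta$. The strong bonds form a subcritical percolation, and every other bond has $g_e\le e^{-X_*}$.

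We need three lemmas, of which the first is elementary.

**Lemma 1.** *In a finite resistor network fed by currents $J_y$ at its nodes, no resistor carries more than $\frac12\sum_y|J_y|$.*

*Proof.* Take a resistor that carries current, and let $A$ be the set of nodes whose potential is at least that of its upper end. All resistors leaving $A$, including this one, carry current outward. Their total is $\sum_{y\in A}J_y\le\frac12\sum_y|J_y|$. ∎

The second lemma uses a standard reflection argument (compare Ref. [15]), iterated so as to reach the surface of a cube.

**Lemma 2.** *At $p_c$, any two sites of a cube $B$ of radius $n\ge2$ are connected inside $B$ with probability at least $e^{-C\ln^2n}$.*

*Proof.* By Eq. (7), the center of a cube of radius $m\ge1$ is connected inside it to some surface site with probability at least $cm^{1-d}$. Reflect in a face containing that site and use the Harris inequality [12]. Two sites separated by $2m$ along an axis are then connected, within the two cubes of radius $m$ around them, with probability at least $c^2m^{2-2d}$. Call this a jump.

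Center $B$ at the origin, and let $k=n-\|y\|_\infty$ be the margin of a site $y$. If $k=0$, at most $d$ single bonds lead to a site of margin 1. If $k\ge1$, move each coordinate toward zero by $\min(2k,|y_j|)$, using at most one jump with $m\le k$ and at most one single bond. The margin never decreases, so all the cubes used lie in $B$. The new margin is at least $\min(3k,n)$.

Every site therefore reaches the origin in $O(\ln n)$ moves, each of probability at least $n^{-C}$. The Harris inequality completes the proof. ∎

The third lemma says that a rare local arrangement cannot attract much more current than an ordinary one, whatever its surroundings.

**Lemma 3.** *Let $B$ be a cube of radius $2\le n\le L/4$, let $e$ be one of its bonds, and let $H$ be an event depending only on the bonds of $B$. Then*

$$\mathbb E[i_e^2\mathbf 1_H]\le\mathbb P(H)\,e^{X_c+C\ln^2n}\,\sigma_L. \tag{13}$$

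*For large $L$ and an arbitrary event $H$, the same bound holds with $L$ in place of $n$.*

*Proof.* Fix all bonds outside $B$, meaning those with at least one end outside it. Since $B$ does not wrap around the torus, the voltages on its bonds are differences of the potential $\Phi_y=\phi_y+y_1$.

Minimize the power of the outside bonds over the potentials at sites outside $B$. The result is a nonnegative quadratic polynomial in $(\Phi_y)_{y\in B}$. By the star-mesh transformation, its quadratic part is that of a resistor network on $B$, with conductances $c_{yz}\ge0$. Moreover $c_{yz}\le2d$, because $\sum_zc_{yz}$ is an effective conductance from $y$, where at most $2d$ bonds of conductance at most 1 meet.

Let $\Phi^0$ minimize this polynomial, and put $\Psi=\Phi-\Phi^0$. Up to a constant, the polynomial equals $\sum_{\{y,z\}}c_{yz}(\Psi_y-\Psi_z)^2$. Kirchhoff's law at $y\in B$ therefore reads

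$$\sum_{z\in B}g_{yz}(\Phi_y-\Phi_z)+\sum_{z\in B}c_{yz}(\Psi_y-\Psi_z)=0. \tag{14}$$

Define

$$S=\sum_{\{y,z\}}c_{yz}\,|\Phi^0_y-\Phi^0_z|,$$

which depends only on the outside bonds.

We read Eq. (14) in two ways. First, $\Phi$ is the potential of the network $g+c$ fed by the currents $J_y=\sum_zc_{yz}(\Phi^0_y-\Phi^0_z)$. Lemma 1 gives $|i_e|\le S$ for every state of the bonds of $B$. Since $H$ is independent of $S$,

$$\mathbb E[i_e^2\mathbf 1_H]\le\mathbb P(H)\,\mathbb ES^2. \tag{15}$$

Second, $\Psi$ is the potential of the network $c$ fed by the currents arriving through the bonds of $B$. Let $b$ be the number of these bonds and $P_B$ their total power. Since $i_{e'}^2\le P_{e'}$ for every bond, Lemma 1 and the Cauchy-Schwarz inequality give

$$c_{yz}|\Psi_y-\Psi_z|\le\sum_{e'\in B}|i_{e'}|\le\sqrt{bP_B}.$$

Choose the pair $\{y,z\}$ giving the largest term of $S$. This choice depends only on the outside bonds, and $S$ has at most $b^2$ terms. By Lemma 2, with conditional probability at least $e^{-C\ln^2n}$, the sites $y$ and $z$ are joined inside $B$ by bonds with $U_{e'}\le p_c$. Along such a path, the Cauchy-Schwarz inequality gives $|\Phi_y-\Phi_z|\le(be^{X_c}P_B)^{1/2}$. On this event, since $\Phi^0=\Phi-\Psi$,

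$$S\le b^2\big(1+2d\,e^{X_c/2}\big)\sqrt{bP_B}.$$

Square this inequality and average over the bonds of $B$, then over the outside bonds. This gives $\mathbb ES^2\le e^{X_c+C\ln^2n}\,\mathbb EP_B$. Translation invariance gives $\mathbb EP_B\le|B|\sigma_L$, and Eq. (13) follows from Eq. (15).

For the last assertion, $i_e^2\le W\le L^d$, so it suffices to show $\sigma_L\ge e^{-X_c-C\ln^2L}$. Take the sites $0$, $\lfloor L/3\rfloor$ and $\lfloor2L/3\rfloor$ on the first axis. Apply Lemma 2 to each cyclically consecutive pair, in a cube of radius $\lfloor L/4\rfloor$. By the Harris inequality, with probability at least $e^{-C\ln^2L}$ the bonds with $U_e\le p_c$ contain a closed walk of at most $3L^d$ steps that winds once around the torus. Its voltages sum to $L$, so one of them has magnitude at least $L^{1-d}/3$. Hence $W\ge e^{-X_c}L^{2-2d}/9$ on this event, which suffices. ∎

*Proof of Theorem 1.* Let $Q(x)=\langle\mathbf 1_{X<x}\rangle$ be the share of the power dissipated in junctions with $X_e<x$. We show that

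$$Q(x)\le e^{x-x_0}+e^{-M}\qquad(0\le x\le X_*), \tag{16}$$

where $x_0=X_*-K\Lambda-6\ln M-\ln(128d^2)$. For such $x$, a junction with $X_e<x$ is strong and satisfies $P_e\le e^xi_e^2$.

Put $n_0=\lceil\delta^{-\Delta}M^3\rceil\le L/4$ and $m=16d\,\delta n_0$. For a cluster $\mathcal C$ of strong bonds, let $\partial\mathcal C$ be the set of bonds with exactly one end in $\mathcal C$. None of these is strong. Call $\mathcal C$ *typical* if it has at most $n_0$ sites and $\partial\mathcal C$ contains at most $m$ open bonds.

A typical cluster does not wrap around the torus, so the open bonds between its sites form a resistor network fed through $\partial\mathcal C$. By Lemma 1 and the Cauchy-Schwarz inequality, each of these bonds obeys

$$i_e^2\le\Big(\sum_{e'\in\partial\mathcal C}|i_{e'}|\Big)^2\le m\,e^{-X_*}\sum_{e'\in\partial\mathcal C}P_{e'}.$$

The cluster has at most $dn_0$ bonds, and a bond borders at most two clusters. The junctions with $X_e<x$ in typical clusters therefore dissipate at most

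$$2d\,n_0m\,e^{x-X_*}W\le128d^2\,\delta^{-K}M^6e^{x-X_*}W=e^{x-x_0}W.$$

This gives the first term of Eq. (16).

For the second term, fix a bond $e$ and let $\mathcal C$ be the strong cluster of one of its ends. Put $n_k=2^kn_0$, and let $k_*$ be the largest $k$ with $n_k\le L/4$. If $\mathcal C$ is not typical, one of the following events occurs:

- $H_0$: $|\mathcal C|\le n_0$, and $\partial\mathcal C$ contains more than $m$ open bonds.
- $H_k$, for $1\le k\le k_*$: $n_{k-1}<|\mathcal C|\le n_k$.
- $H_{k_*+1}$: $|\mathcal C|>n_{k_*}$.

For $k\le k_*$, the event $H_k$ depends only on the cube of radius $n_k$ around that end of $e$. For the last event we use the final assertion of Lemma 3 and $L<4n_{k_*+1}$.

Given $\mathcal C$, the bonds of $\partial\mathcal C$ are independently open with probability $2\delta/(1-p_c+\delta)\le4\delta$, since $p_c\le1/2$. When $|\mathcal C|\le n_0$, there are at most $2dn_0$ of them. The exponential Markov inequality gives

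$$\mathbb P(H_0)\le e^{8(e-1)d\delta n_0-m}\le e^{-\delta n_0}\le e^{-M^3}.$$

For $n\le L/4$, the event $|\mathcal C|>n$ has the same probability on the torus as on $\mathbb Z^d$. Equation (6) thus gives $\mathbb P(H_k)\le Ce^{-c2^kM^3}$ for $k\ge1$.

Since $X_c\le M$ and $\ln(4n_k)\le C(k+M)$, Lemma 3 yields

$$\mathbb E[i_e^2;\ \mathcal C\text{ not typical}]\le C\sigma_L\sum_{k\ge0}e^{M+C(k+M)^2-c2^kM^3}\le\frac{\sigma_L}{d}\,e^{-2M}.$$

The last step holds for small $\delta_0$, because $M\ge\Lambda$. Multiplying by $e^x\le e^M$ and summing over the $dL^d$ bonds gives at most $e^{-M}\,\mathbb EW$. This proves Eq. (16).

If $x_0\le0$, Eq. (8) follows from $\Gamma_L\ge0$. Otherwise, since $x_0\le X_*\le M$,

$$\Gamma_L=\int_0^\infty[1-Q(x)]\,dx\ge x_0-1-Me^{-M}\ge x_0-2,$$

which is Eq. (8). For the distribution (4) we have $X_*=\beta\ln(p/2\delta)$ and $M\le(1+\beta)\Lambda$, which gives Eq. (9). ∎

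The upper bound follows by comparing the removal of a junction with its gradual opening.

*Proof of Theorem 2.* Fix all bonds except $e$. Let $W_e(x)$ and $P_e(x)$ be the total power and the power in $e$ when $e$ is open with $X_e=x$. Removing $e$ corresponds to $x\to\infty$, so Cohn's theorem gives

$$W_e(x)-W_e(\infty)=\int_x^\infty P_e(x')\,dx'.$$

Russo's formula [12] and an exchange of integrals give

$$\frac{\partial\,\mathbb EW}{\partial p}=\sum_e\mathbb E\int_0^\infty f(x)\,[W_e(x)-W_e(\infty)]\,dx=\sum_e\mathbb E\int_0^\infty F(x)P_e(x)\,dx.$$

On the other hand, $\mathbb E[P_e\,h(X_e)]=p\,\mathbb E\int f(x)h(x)P_e(x)\,dx$. Taking $h=F/f$ proves Eq. (10).

For the distribution (4), $F/f=\beta(e^{x/\beta}-1)$. Jensen's inequality $\langle X\rangle\le\beta\ln\langle e^{X/\beta}\rangle$ then gives Eq. (11). ∎

*Proof of the Corollary.* The lower bound follows from Eq. (9). For the upper bound, average Eq. (11) over the window. The concavity of the logarithm and $\sigma_L\le1$ give

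$$\bar\Gamma\le\beta\ln\Big[1+\frac1{\beta\delta}\ln\frac1{\sigma_L(p_c+\delta)}\Big].$$

At $p=p_c+\delta$, the bonds with $U_e\le p_c+\delta/2$ have $g_e\ge(\delta/2)^\beta$. Discarding all the others and using (A) shows that the bulk conductivity is at least $(\delta/2)^{\beta+T}$. Hence $\bar\Gamma\le\beta\Lambda+\beta\ln\Lambda+O(1)$. ∎

These bounds also constrain the transport exponent. In the model (4), $\Gamma=\beta\,\partial_\beta\ln\rho$, and $\rho$ is at least the resistivity of the ordinary network. Integrating Eq. (9) from $K$ to $\beta$ shows that, whenever the exponents exist,

$$t(\beta)-t_0\ge\beta-K-K\ln(\beta/K)>0\qquad(\beta>K).$$

Nonuniversality is therefore a consequence of the result, and is not assumed in it.

The sum rule also accounts for the negative intercept reported in Ref. [4], previously explained within effective-medium theory [7]. Suppose that the bulk limits obey Eq. (1) with relative error $o(1)$ and Eq. (3) with additive error $o(1)$. Average Eq. (11) over $\delta\le p-p_c\le(1+\eta)\delta$. Let $L\to\infty$ using Fatou's lemma, then $\delta\to0$, then $\eta\to0$. This gives $\Gamma_1\le\beta$ and, if $\Gamma_1=\beta$,

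$$\Gamma_0\le\beta\ln\frac{p_c\,t}{\beta}. \tag{17}$$

On the cubic lattice $p_c\simeq0.249$, and the nonuniversal branch of Eq. (2) has $t/\beta\le t_0/(t_0-\nu)\simeq1.8$. With these values, Eq. (17) forces $\Gamma_0\le-0.8\beta$ along the whole branch.

We next consider other distributions of tunneling distances. If the tail is heavier than every exponential, so that $\psi(u)/\ln(1/u)\to\infty$, then Eq. (8) gives $\Gamma/\Lambda\to\infty$. Here $\ln M=O(\Lambda)$ because $X$ has finite mean.

Suppose instead that $f$ decays faster than every exponential, as the nearest-neighbor distance distribution of random points in three dimensions does. For each $\gamma>0$ there is then a constant $C_\gamma$ with $e^{x/\gamma}\le C_\gamma+2F(x)/f(x)$. Equation (10) and Jensen's inequality give

$$\Gamma_L\le\gamma\ln\big(C_\gamma+2p\,\partial_p\ln\sigma_L\big).$$

Since $\psi(u)=O(\ln(1/u))$, the proof of the Corollary applies. Under (A) it gives $\bar\Gamma\le[\gamma+o(1)]\Lambda$ for every $\gamma$, so $\bar\Gamma=o(\Lambda)$. Such distributions cannot produce Eq. (3) with $\Gamma_1>0$ arbitrarily close to threshold. This agrees with the view that they give only apparent nonuniversality [16].

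In summary, we have proved that the piezoresistive factor of the three-dimensional tunneling-percolation network diverges at least logarithmically when $\beta>K$. Under (A), its average over a window of concentrations diverges exactly logarithmically, with amplitude between $\beta-K$ and $\beta$. We have not proved that the amplitude equals $\beta$, nor that the divergence extends to all $\beta>t_0-\nu$. If Eq. (6) holds with the numerically accepted cluster-cutoff exponent $\Delta\simeq2.2$ [1], then $K\simeq3.4$, which corresponds to $t\gtrsim4.3$ in Eq. (2). This includes the more strongly nonuniversal thick-film resistors, but lies somewhat above the samples measured in Ref. [4].

Two consequences matter for strain sensors. First, elastic heterogeneity cannot remove the divergence. If junction $e$ experiences a strain $\kappa_e\varepsilon$ with $0<\kappa_-\le\kappa_e\le\kappa_+$, the argument for Eq. (5) places the response between $\kappa_-\Gamma$ and $\kappa_+\Gamma$, however the $\kappa_e$ are correlated with the disorder. Second, Eq. (11) can be written as $p\,\partial_p\ln\sigma\ge\beta(e^{\Gamma/\beta}-1)$. At every concentration in the model (4), a large piezoresistive factor therefore entails an exponentially large sensitivity of the resistance to composition.

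---

[1] D. Stauffer and A. Aharony, *Introduction to Percolation Theory* (Taylor & Francis, London, 1994).

[2] I. Balberg, Phys. Rev. Lett. **59**, 1305 (1987).

[3] P. M. Kogut and J. P. Straley, J. Phys. C **12**, 2151 (1979).

[4] S. Vionnet, C. Grimaldi, T. Maeder, S. Strässler, and P. Ryser, arXiv:cond-mat/0403317.

[5] J. P. Straley, J. Phys. C **15**, 2343 (1982); J. Machta, R. A. Guyer, and S. M. Moore, Phys. Rev. B **33**, 4818 (1986); O. Stenull and H. K. Janssen, arXiv:cond-mat/0105214; M. Alava and C. Moukarzel, arXiv:cond-mat/0212132.

[6] C. Grimaldi *et al.*, arXiv:cond-mat/0211133.

[7] S. Vionnet-Menot *et al.*, Phys. Rev. B **71**, 064201 (2005).

[8] I. Đanković, M. Markering, J. Miller, and Y. Yuan, arXiv:2604.14122; C. Gu, T. Hutchcroft, and X. Li, arXiv:2611.30115.

[9] V. Ambegaokar, B. I. Halperin, and J. S. Langer, Phys. Rev. B **4**, 2612 (1971); S. Tyč and B. I. Halperin, Phys. Rev. B **39**, 877 (1989).

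[10] R. M. Cohn, Proc. Am. Math. Soc. **1**, 316 (1950).

[11] T. Hutchcroft, *New critical exponent inequalities for percolation and the random cluster model*, arXiv:1901.10363.

[12] G. Grimmett, *Percolation*, 2nd ed. (Springer, Berlin, 1999).

[13] Y. Feng, *Polynomial decay of the one-arm probability for critical percolation in dimensions three and higher*, arXiv:2612.24674.

[14] H. Duminil-Copin and V. Tassion, Commun. Math. Phys. **343**, 725 (2016).

[15] R. Cerf, Ann. Probab. **43**, 2458 (2015).

[16] C. Grimaldi and I. Balberg, Phys. Rev. Lett. **96**, 066602 (2006); N. Johner, P. Ryser, C. Grimaldi, and I. Balberg, Phys. Rev. B **75**, 104204 (2007).
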